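# A short proof of the Ponce–Spector formula for SBV functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponce and Spector showed that the $L^1$ norms of certain non-local Laplacians of a function $u\in SBV$ converge to a multiple of $|D^su|$. We reprove their theorem by evaluating one integration by parts identity on two test functions. The same identity gives their formulae for the fractional Laplacian and for the Taylor remainder.

## 1. Introduction and main results

Let $\Omega$ be either $\mathbb R^N$ or a bounded open subset of $\mathbb R^N$ with Lipschitz boundary. The derivative of $u\in BV(\Omega)$ splits into an absolutely continuous and a singular measure,
$$Du=\nabla u\,\mathcal L^N+D^su .$$
The jump part $D^ju$ is the restriction of $Du$ to the set $J_u$ of approximate jump points, and $u\in SBV(\Omega)$ means that $D^su=D^ju$.

We fix non-negative radial functions $\rho_\epsilon\in L^1(\mathbb R^N)$ such that, for every $\delta>0$,
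$$\lim_{\epsilon\to0}\int_{|h|<\delta}\rho_\epsilon=1\qquad\text{and}\qquad\lim_{\epsilon\to0}\int_{|h|>\delta}\rho_\epsilon=0.\tag{1.1}$$
Denote by $de$ the uniform probability measure on $\mathbb S^{N-1}$, and put $K=K_{1,N}=\int_{\mathbb S^{N-1}}|e\cdot v|\,de$, where $v$ is any unit vector. By the work of Bourgain, Brezis and Mironescu [4] and of Dávila [5],
$$\lim_{\epsilon\to0}\int_\Omega\int_\Omega\frac{|u(x)-u(y)|}{|x-y|}\rho_\epsilon(x-y)\,dy\,dx=K|Du|(\Omega).\tag{1.2}$$
Ponce and Spector [12, Theorem 1.1] found that, for special functions, only the singular part survives when the absolute value is taken after the inner integration:

**Theorem 1.1.** *If $u\in SBV(\Omega)$, then*
$$\lim_{\epsilon\to0}\int_\Omega\left|\int_\Omega\frac{u(x)-u(y)}{|x-y|}\rho_\epsilon(x-y)\,dy\right|dx=K|D^su|(\Omega).$$

The difficulty is the lower bound, since cancellations in the inner integral must be excluded. The proof in [12] passes to a weak-$*$ limit measure, approximates $J_u$ near almost every point by a Lipschitz graph, and compares $u$ with a two-valued function. It then uses a local form of (1.2), a truncation based on the $BV$ chain rule, density estimates, and a differentiation theorem for measures.

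We replace all of these steps by one explicit test function,
$$w=\tanh\frac{u-u_\delta}{\delta},$$
where $u_\delta(x)$ is the mean of $u$ on $B_\delta(x)$. At a jump, $u$ lies above its mean on one side and below it on the other, so $w$ guesses the sign of the inner integral. Once this sign is frozen, the limit in $\epsilon$ follows from dominated convergence. From the theory of $BV$ functions we need only the extension theorem and the Federer–Vol'pert theorem, both of which are also used in [12].

We also recover Corollary 1.2 and Theorem 1.4 of [12]:

**Corollary 1.2.** *If $u\in SBV(\mathbb R^N)$, then*
$$\lim_{\alpha\to1^-}(1-\alpha)\|(-\Delta)^{\alpha/2}u\|_{L^1(\mathbb R^N)}=\frac2\pi|D^su|(\mathbb R^N).$$

**Theorem 1.3.** *If $u\in BV(\Omega)$, then*
$$\lim_{\epsilon\to0}\int_\Omega\int_\Omega\frac{|u(x)-u(y)-\nabla u(x)\cdot(x-y)|}{|x-y|}\rho_\epsilon(x-y)\,dy\,dx=K|D^su|(\Omega).$$

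Several of our ingredients are known. The upper bounds follow the mechanism of [12, Lemma 2.3 and (3.3)]. Reducing a radial kernel to a single radius, and bounding difference quotients from below by duality, are standard in proofs of (1.2); see for example Li and Wang [9]. Moving a convolution from a measure onto a bounded function and then applying dominated convergence is a device from the calculus of Vol'pert [14]. It appears in recent work of Beretti and Gennaioli [3] and of Inversi [6]. Testing a Laplacian against a smoothed sign is familiar from Kato's inequality [8]. Related formulae, which detect higher powers of the jump of a bounded function, are proved in [2, 3, 11]. Our contribution is the choice of $w$ and the resulting proof of the lower bound, which we have not found in the literature.

Section 2 contains the whole proof of Theorem 1.1. In Section 3 we obtain strict convergence, Corollary 1.2 and Theorem 1.3. In Section 4 we observe that $SBV$ cannot be replaced by $BV$ in Theorem 1.1, which answers [12, Open Problem 1.3].

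## 2. Proof of Theorem 1.1

We work with Borel representatives, and integrals without a domain are over $\mathbb R^N$. We write $B$ for the unit ball, $\sigma=\mathcal H^{N-1}(\mathbb S^{N-1})$, and $E^r=\{x:\operatorname{dist}(x,E)\le r\}$. The two quoted results are the following.

**(A)** [1, Proposition 3.21] Every $u\in BV(\Omega)$ extends to a function in $BV(\mathbb R^N)$ with $|Du|(\partial\Omega)=0$.

**(B)** [1, Lemma 3.76 and Theorem 3.78] Let $u\in BV(\mathbb R^N)$ and write $Du=\nu|Du|$ with $|\nu|=1$. For $|Du|$-almost every $z$ there are real numbers $u^-(z)\le u^+(z)$ such that, as $r\to0$,
$$u(z+r\,\cdot)\to u^\pm(z)\quad\text{in }L^1(B_z^\pm),\qquad\text{where }B_z^\pm=\{y\in B:\pm y\cdot\nu(z)>0\}.$$
Moreover, $J_u=\{u^-<u^+\}$ up to a $|Du|$-null set.

In words, (B) says that $|Du|$-almost every point is either a Lebesgue point or a jump point, and that $Du$ points in the direction of the jump.

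For $u\in BV(\mathbb R^N)$, set
$$L_\epsilon u(x)=\int\frac{u(x)-u(x-h)}{|h|}\rho_\epsilon(h)\,dh,\qquad A_ru(x)=\int_{\mathbb S^{N-1}}\frac{u(x)-u(x-re)}{r}\,de .$$
Since $\|u-u(\cdot-h)\|_{L^1}\le|h|\,|Du|(\mathbb R^N)$, these integrals converge absolutely for almost every $x$, the family $(A_ru)_{r>0}$ is bounded in $L^1$, and Fubini's theorem applies below. As $\rho_\epsilon$ is radial,
$$L_\epsilon u=\int A_{|h|}u\;\rho_\epsilon(h)\,dh.\tag{2.1}$$
By (1.1), every bounded Borel function $f$ on $(0,\infty)$ with a limit at $0$ satisfies
$$\lim_{\epsilon\to0}\int f(|h|)\rho_\epsilon(h)\,dh=\lim_{r\to0}f(r).\tag{2.2}$$

**Proposition 2.1.** *Let $u\in BV(\mathbb R^N)$, and let $U$ be an open set with $|Du|(\partial U)=0$. Then*
$$K|D^ju|(U)\le\liminf_{\epsilon\to0}\int_U|L_\epsilon u|\le\limsup_{\epsilon\to0}\int_U|L_\epsilon u|\le K|D^su|(U).$$

Both bounds come from the next lemma, in which $k(y)=y/(\sigma|y|^N)$. In polar coordinates $y=te$ we have $k(y)\,dy=e\,dt\,de$. Hence, for every unit vector $v$,
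$$\int_Bk=0,\qquad\int_B|k|=1,\qquad\int_B|k\cdot v|=K.$$

**Lemma 2.2.** *For every bounded Borel function $w$, every $h\in\mathbb R^N$ and every $r>0$,*
$$\int w(x)\big(u(x)-u(x-h)\big)\,dx=\int_0^1\!\!\int w(z+th)\,h\cdot dDu(z)\,dt,\tag{2.3}$$
*and consequently*
$$\int w\,A_ru=\int W_r\cdot dDu,\qquad\text{where }W_r(z)=\int_Bw(z+ry)\,k(y)\,dy.\tag{2.4}$$

*Proof.* If $w\in C_c^1(\mathbb R^N)$, the left-hand side of (2.3) equals
$$\int u(z)\big(w(z)-w(z+h)\big)\,dz=-\int_0^1\!\!\int u(z)\,h\cdot\nabla w(z+th)\,dz\,dt,$$
so (2.3) holds by the definition of $Du$. Each side of (2.3) is the integral of $w$ against a finite signed measure. These measures agree on $C_c^1$, and are therefore equal. To get (2.4), take $h=re$, divide by $r$ and integrate in $e$. ∎

*Proof of Proposition 2.1.* We apply (2.4) to two functions $w$ with $|w|\le\chi_U$. For any such function, $|W_r|\le K\chi_{U^r}$.

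*Upper bound.* Take $w=\chi_U\operatorname{sign}(A_ru)$, and let
$$\eta(r)=\sup_{|h|\le r}\|\nabla u(\cdot-h)-\nabla u\|_{L^1}.$$
This function is bounded and tends to $0$ with $r$. Since $\int_Bk=0$,
$$\int W_r\cdot\nabla u=\int_B\int w(x)\,k(y)\cdot\big(\nabla u(x-ry)-\nabla u(x)\big)\,dx\,dy\le\eta(r).$$
Thus (2.4) gives
$$\int_U|A_ru|\le\eta(r)+K|D^su|(U^r).$$
As $r\to0$, the right-hand side tends to $K|D^su|(\overline U)=K|D^su|(U)$. The upper bound follows from (2.1) and (2.2).

*Lower bound.* Fix $\delta>0$. Let $u_\delta(x)$ be the mean of $u$ on $B_\delta(x)$, and put
$$w=\chi_U\tanh\frac{u-u_\delta}{\delta},\qquad w^\pm=\tanh\frac{u^\pm-u_\delta}{\delta}.$$
Let $z\in U$ be a point as in (B). Since $u_\delta$ is continuous and $\tanh$ is Lipschitz, $w(z+r\,\cdot)\to w^\pm(z)$ in $L^1(B_z^\pm)$. As $|w|\le1$ and $k\in L^1(B)$, it follows that
$$\lim_{r\to0}W_r(z)\cdot\nu(z)=\sum_\pm w^\pm(z)\int_{B_z^\pm}k\cdot\nu(z)=\frac K2\big(w^+(z)-w^-(z)\big).$$
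If $z\notin\overline U$, then $W_r(z)=0$ for small $r$. Since $|Du|(\partial U)=0$, identity (2.4) and dominated convergence yield
$$\lim_{r\to0}\int w\,A_ru=\frac K2\int_U(w^+-w^-)\,d|Du|.$$
By (2.1) and (2.2), therefore,
$$\liminf_{\epsilon\to0}\int_U|L_\epsilon u|\ge\lim_{\epsilon\to0}\int w\,L_\epsilon u=\frac K2\int_U(w^+-w^-)\,d|Du|.$$
Now let $\delta\to0$. Where $u^+=u^-$, the integrand vanishes. Where $u^-<u^+$, (B) gives $u_\delta\to(u^++u^-)/2$, so that $w^\pm\to\pm1$. By dominated convergence, the right-hand side tends to $K|Du|(U\cap J_u)=K|D^ju|(U)$. ∎

*Proof of Theorem 1.1.* Extend $u$ as in (A). Since $D^su=D^ju$ in $\Omega$, Proposition 2.1 gives $\int_\Omega|L_\epsilon u|\to K|D^su|(\Omega)$. If $\Omega=\mathbb R^N$, we are done.

Otherwise we must discard from $L_\epsilon u(x)$ the increments $h$ with $x-h\notin\Omega$. The set $E_h=\{x\in\Omega:x-h\notin\Omega\}$ lies in $(\partial\Omega)^{|h|}$. So (2.3), with $w=\chi_{E_h}\operatorname{sign}(u-u(\cdot-h))$, bounds the $L^1(\Omega)$ norm of the discarded part by
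$$\int\!\!\int_{E_h}\frac{|u(x)-u(x-h)|}{|h|}\,dx\,\rho_\epsilon(h)\,dh\le\int|Du|\big((\partial\Omega)^{2|h|}\big)\,\rho_\epsilon(h)\,dh.$$
By (2.2), this tends to $|Du|(\partial\Omega)=0$. ∎

## 3. Proofs of Corollary 1.2 and Theorem 1.3

We begin with the strict convergence established in [12, Proposition 3.2].

**Proposition 3.1.** *Let $\rho_\epsilon\in L^1_{\rm loc}(\mathbb R^N)$ be non-negative radial functions which satisfy the first condition in (1.1) and $\int_{|h|>1}\rho_\epsilon(h)/|h|\,dh\to0$. If $u\in SBV(\mathbb R^N)$ and $\varphi$ is bounded and continuous, then*
$$\lim_{\epsilon\to0}\int|L_\epsilon u|\,\varphi=K\int\varphi\,d|D^su|.$$

*Proof.* Replacing $\rho_\epsilon$ by $\rho_\epsilon\chi_B$ changes $L_\epsilon u$ by at most $2\|u\|_{L^1}\int_{|h|>1}\rho_\epsilon(h)/|h|\,dh$ in $L^1$. We may thus assume (1.1), and by linearity also $\varphi\ge0$.

The boundary of the open set $\{\varphi>t\}$ lies in $\{\varphi=t\}$, which is $|Du|$-null for all but countably many $t$. By Proposition 2.1 and dominated convergence,
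$$\int|L_\epsilon u|\,\varphi=\int_0^{\sup\varphi}\!\!\int_{\{\varphi>t\}}|L_\epsilon u|\,dx\,dt\longrightarrow K\int_0^{\sup\varphi}|D^su|(\{\varphi>t\})\,dt=K\int\varphi\,d|D^su|.\qquad∎$$

*Proof of Corollary 1.2.* For $0<\alpha<1$,
$$(-\Delta)^{\alpha/2}u(x)=c_\alpha\int\frac{u(x)-u(x-h)}{|h|^{N+\alpha}}\,dh,\qquad c_\alpha=\frac{2^{\alpha-1}\alpha\,\Gamma(\frac{N+\alpha}2)}{\pi^{N/2}\,\Gamma(1-\frac\alpha2)}.$$
With $\epsilon=1-\alpha$ and $\rho_\epsilon(h)=\epsilon\sigma^{-1}|h|^{\epsilon-N}$, this reads $(1-\alpha)(-\Delta)^{\alpha/2}u=\sigma c_\alpha L_\epsilon u$. These kernels satisfy
$$\int_{|h|<\delta}\rho_\epsilon=\delta^\epsilon,\qquad\int_{|h|>1}\frac{\rho_\epsilon(h)}{|h|}\,dh=\frac{\epsilon}{1-\epsilon},$$
so Proposition 3.1 applies with $\varphi=1$. Finally, $\sigma K=2\pi^{(N-1)/2}/\Gamma(\frac{N+1}2)$, whence $c_1\sigma K=2/\pi$. ∎

*Proof of Theorem 1.3.* Extend $u$ as in (A), and set
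$$R_h(x)=\frac{u(x)-u(x-h)-\nabla u(x)\cdot h}{|h|},\qquad F(h)=\int_{\Omega\cap(\Omega+h)}|R_h|.$$
The double integral in the theorem equals $\int F\rho_\epsilon$. For $|w|\le1$ and $e\in\mathbb S^{N-1}$, identity (2.3) gives
$$\left|\int w\,R_{re}-\int_0^1\!\!\int w(z+tre)\,e\cdot dD^su(z)\,dt\right|\le\eta(r).$$
The choice $w=\chi_\Omega\operatorname{sign}R_{re}$ shows that
$$F(re)\le|e\cdot D^su|(\Omega^r)+\eta(r).$$
A fixed $w\in C_c(\Omega)$ with $|w|\le1$ is supported in $\Omega+re$ for small $r$, so
$$\liminf_{r\to0}F(re)\ge\int w\,e\cdot dD^su.$$
Taking the supremum over $w$ and using $|Du|(\partial\Omega)=0$, we find that $F(re)\to|e\cdot D^su|(\Omega)$. Since $F$ is bounded,
$$\lim_{r\to0}\int_{\mathbb S^{N-1}}F(re)\,de=\int_\Omega\int_{\mathbb S^{N-1}}|e\cdot\nu|\,de\,d|D^su|=K|D^su|(\Omega).$$
The theorem now follows from (2.2). ∎

## 4. An example with a Cantor part

This section is not needed for the proofs above. It rests on a classical fact, due to Piranian [10] and sharpened by Shapiro [13] and Kahane [7]: there is a continuous, non-decreasing, non-constant singular function $f$ on $[0,1]$ such that
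$$f(t+s)-2f(t)+f(t-s)=o(s)\quad\text{as }s\to0,\ \text{uniformly in }t.$$

**Proposition 4.1.** *There exists $u\in BV(\mathbb R^N)$ with $D^su\ne0$ such that $\|L_\epsilon u\|_{L^1}\to0$ for every family satisfying (1.1).*

*Proof.* Let $g(x)=f(x_1)$ on $(0,1)^N$. Choose $\phi\in C_c^\infty((0,1)^N)$ with $\phi\,Dg\neq0$, and put $u=\phi g$. Then $D^su=\phi\,Dg\ne0$.

For small $h$, the second difference $u(x+h)-2u(x)+u(x-h)$ vanishes unless $x\in(\operatorname{supp}\phi)^{|h|}$. On that set it equals
$$\phi(x)\big(g(x+h)-2g(x)+g(x-h)\big)+\nabla\phi(x)\cdot h\,\big(g(x+h)-g(x-h)\big)+O(|h|^2),$$
which is $o(|h|)$ uniformly in $x$. Hence
$$A_ru(x)=\int_{\mathbb S^{N-1}}\frac{2u(x)-u(x+re)-u(x-re)}{2r}\,de$$
tends to $0$ uniformly. For $r\le1$ it is supported in a fixed compact set, so $\|A_ru\|_{L^1}\to0$. We conclude by (2.1) and (2.2). ∎

Truncating the kernel as in the proof of Proposition 3.1 shows that the identity of Corollary 1.2 also fails for this $u$.
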